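\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Torus obstruction}
\newtheorem{gauss}[theorem]{Gauss formula}
\newtheorem{question}[theorem]{Open question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{A short proof that Gromov's tori are optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Petrunin's sharp bound on the normal curvatures of a torus in a Euclidean ball, with Taylor's formula in place of Schur's bow lemma.
We also show that in large dimensions the bound does not survive averaging over directions.
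\end{abstract}

\section{Introduction}

Throughout, $\TT^n$ is the smooth $n$-torus and $\BB^q=\{x\in\RR^q:|x|\le1\}$.
Immersions are smooth, and immersed manifolds carry the induced metric.
The \emph{normal curvature} in the direction of a unit tangent vector $v$ is $|\II(v,v)|$, where $\II$ is the second fundamental form.

For large $q$, Gromov \cite{gromov-designs,gromov-isometric} constructed tori $\TT^n\hookrightarrow\BB^q$ whose normal curvatures all equal
\[K_n=\sqrt{\tfrac{3n}{n+2}}.\]
Petrunin \cite{petrunin} proved that one cannot do better.
The purpose of this note is to simplify the proof.

\begin{theorem}\label{thm:main}
Every immersion $\TT^n\looparrowright\BB^q$ has normal curvature at least $K_n$ at some point and in some direction.
\end{theorem}

We also recover all the refinements given in \cite{petrunin}.
To state them, let $\cK$ be the function whose value at a point is the mean of $|\II(v,v)|^2$ over the unit tangent vectors $v$ at that point.

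\begin{theorem}\label{thm:strong}
The following hold for every immersion $\TT^n\looparrowright\BB^q$.
\begin{itemize}
\item[(a)] If $n=2$ or the metric is flat, then the mean of $\cK$ over $\TT^n$ is at least $K_n^2$.
\item[(b)] If the image is contained in $\partial\BB^q$, then $\max\cK\ge K_n^2$.
\item[(c)] If $n\le4$ or all normal curvatures are at most $3$, then $\max\cK\ge K_n^2$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} follows from (c): either some normal curvature exceeds $3>K_n$, or the mean of their squares reaches $K_n^2$ at some point.
In \cite{petrunin}, part (c) is proved with $2$ instead of $3$.

Apart from textbook formulas, the proof of \ref{thm:main} quotes only the following theorem of Gromov and Lawson \cite[Corollary A]{gromov-lawson}, on which the original proof relies as well.

\begin{fact}\label{fact:torus}
The scalar curvature of any Riemannian metric on $\TT^n$ is nonpositive at some point.
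\end{fact}

The plan, the Gauss formula \ref{gauss}, and the conformal factor used below are Petrunin's; see also the account in \cite[14.2]{gromov-lectures}.
The delicate step in his argument is a bound on the angle between the position vector and the normal space.
It is obtained by attaching an auxiliary circular arc to a geodesic and comparing the resulting space curve with a convex plane curve by Schur's bow lemma.
Chodosh and Li \cite[Lemma 12]{chodosh-li} sharpened this bound by the same method.
Chow and Wan \cite[Section 2]{chow-wan} combined the sharpened bound with a coordinate-free form of Petrunin's conformal computation, which we follow.
Raffaelli \cite{raffaelli} avoids the bow lemma by varying the conformal factor, but his method works only for $n\le18$.

Our observation is that a cruder bound is enough, and that it follows from Taylor's formula along one geodesic (Lemma~\ref{lem:taylor}).
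No comparison theorem, auxiliary curve, or angle is needed, and one computation proves \ref{thm:main} for all $n\ge2$.

One may hope to drop this step altogether:
Petrunin asked whether $\max\cK\ge K_n^2$ holds for every immersion \cite[1.3]{petrunin}, and Raffaelli \cite{raffaelli} confirmed it for $n\le18$.
The last section, which is not used in the proofs of \ref{thm:main} and \ref{thm:strong}, shows that this is false in general.

\begin{theorem}\label{thm:example}
For every sufficiently large $n$ there is an immersion $\TT^n\looparrowright\BB^q$, for some $q$, with $\cK<K_n^2$ everywhere.
\end{theorem}

\begin{question}
What is the least $n$ for which such an immersion exists?
\end{question}

\section{Gauss formula}

Let $L$ be an $n$-manifold immersed in $\RR^q$, with scalar curvature $\Sc$ and mean curvature vector $H=\operatorname{tr}\II$.
Split the position vector into tangent and normal parts, $x=x^\top+x^\perp$.
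The function $f=\tfrac12|x|^2$ on $L$ satisfies
\[\nabla f=x^\top,\qquad \Delta f=n+\langle H,x^\perp\rangle.\]
Set
\[D=\tfrac{n(n+2)}2\,(K_n^2-\cK).\]
In this notation, $\max\cK\ge K_n^2$ means that $D\le0$ at some point.

\begin{gauss}\label{gauss}
We have $\Sc=D+\tfrac32(|H|^2-n^2)$, and consequently
\begin{equation}\label{eq:key}
\Sc+3n\,\Delta f\ \ge\ D+\tfrac32n^2\,(1-|x^\perp|^2).
\end{equation}
\end{gauss}

\begin{proof}
The mean of $v_iv_jv_kv_l$ over the unit sphere in $\RR^n$ is
\[\frac{\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{n(n+2)}.\]
Contracting with $\langle\II_{ij},\II_{kl}\rangle$ in an orthonormal frame gives
\begin{equation}\label{eq:mean}
n(n+2)\,\cK=|H|^2+2|\II|^2.
\end{equation}
Together with the Gauss equation $\Sc=|H|^2-|\II|^2$, this proves the identity.
The difference of the two sides of \eqref{eq:key} is then $\tfrac32|H+nx^\perp|^2$.
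\end{proof}

\section{Special cases}

\begin{proof}[Proof of \ref{thm:strong}(a) and (b)]
Since $|x|\le1$, inequality \eqref{eq:key} gives $D\le\Sc+3n\,\Delta f$.
In (a) we have $\int\Sc=0$, by flatness or by Gauss--Bonnet, so $\int D\le0$.
In (b) the function $f$ is constant, so $D\le\Sc$ and \ref{fact:torus} applies.
\end{proof}

\section{Main case}

The next lemma replaces the bow lemma.
Its proof is the classical trick that bounds the derivative of a nonnegative function in terms of its value and a bound on its second derivative; compare \cite{glaeser}.

\begin{lemma}\label{lem:taylor}
If a closed manifold is immersed in $\BB^q$ with normal curvatures at most $3$, then
\[|x^\perp|^2+\tfrac32|x^\top|^2\le1\]
at each of its points.
\end{lemma}

\begin{proof}
Let $\gamma$ be the geodesic with $\gamma(0)=x$ and $\gamma'(0)=v=x^\top$, viewed as a curve in $\RR^q$.
Then $|\gamma|\le1$, $|\gamma'|=|v|$, and $|\gamma''|\le3|v|^2$.
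So the function $h=|\gamma|^2$ satisfies
\[h'(0)=2|v|^2,\qquad h''=2|\gamma'|^2+2\langle\gamma,\gamma''\rangle\ge-4|v|^2.\]
By Taylor's formula,
\[1\ge h(\tfrac12)\ge|x|^2+|v|^2-\tfrac12|v|^2=|x^\perp|^2+\tfrac32|x^\top|^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of \ref{thm:strong}(c)]
A circle is flat, so (a) covers $n=1$.
For $n\ge2$, multiply the induced metric by $e^{2\varphi}$, where $\varphi=-\tfrac{3n}{2(n-1)}f$.
By the standard formula \cite[Theorem 7.30]{lee} and \eqref{eq:key}, the new scalar curvature $\widetilde\Sc$ satisfies
\begin{align*}
e^{2\varphi}\,\widetilde\Sc
&=\Sc-2(n-1)\Delta\varphi-(n-1)(n-2)|\nabla\varphi|^2\\
&=\Sc+3n\,\Delta f-\tfrac94n^2\,\tfrac{n-2}{n-1}\,|x^\top|^2\\
&\ge D+\tfrac32n^2\Bigl[\,1-|x^\perp|^2-\tfrac32\cdot\tfrac{n-2}{n-1}\,|x^\top|^2\Bigr].
\end{align*}
The bracket is nonnegative.
If the normal curvatures are at most $3$, this follows from \ref{lem:taylor}; if $n\le4$, the bracket is at least $1-|x|^2$.
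Thus $D\le e^{2\varphi}\,\widetilde\Sc$, and \ref{fact:torus} gives a point where $D\le0$.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:strong} are now proved.

\section{Counterexample}

For an immersion $y$, write $Q_y=|H|^2+2|\II|^2$.
By \eqref{eq:mean}, Theorem~\ref{thm:example} asks for an immersion $X\colon\TT^n\looparrowright\BB^q$ with $Q_X<3n^2$.
It will be a warped product of a fixed $6$-torus and a Clifford torus of large dimension.

\begin{lemma}\label{lem:base}
There are an immersion $z\colon\TT^6\looparrowright\RR^{13}$ and a smooth function $s$ on $\TT^6$ such that, in the metric induced by $z$,
\[|z|^2<2s\qquad\text{and}\qquad Q_z+6s+2\Delta s-|\nabla s|^2<36.\]
\end{lemma}

\begin{proof}
In terms of the positive function $u=e^{-s/2}$, the two conditions read
\[u<e^{-|z|^2/4}\qquad\text{and}\qquad E(u):=4\Delta u+(36-Q_z)u+12u\ln u>0.\]
They are open in the $C^2$-topology, so a positive solution of class $C^2$ is enough.
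With the convention $0\ln0=0$, we have $E(u_0+u_1)\ge E(u_0)+E(u_1)$ for nonnegative functions $u_0$ and $u_1$.

The cylinder $C=\{(y,t)\in\RR^6\times\RR:|y|^2=3,\ |t|\le2\}$ is diffeomorphic to a spherical shell, so we may regard it as a domain in $\TT^6$.
By Whitney's theorem, the inclusion $C\subset\RR^7\subset\RR^{13}$ extends to an immersion $z$ of $\TT^6$.
On $C$ we have $Q_z=\tfrac{35}3$ and $|z|^2=3+t^2$.

Let $u_0=e^{-1}(1-\tfrac12t^2)^3$ on the part of $C$ where $t^2<2$, and let $u_0=0$ on the rest of $\TT^6$.
This function is $C^2$, and $u_0<e^{-|z|^2/4}$ since $u_0\le e^{-1-3t^2/2}$ on $C$.
Where $u_0>0$, put $\tau=t^2/(2-t^2)$; then
\[\frac{\Delta u_0}{u_0}=(1+\tau)(12\tau-3)\ge9\tau-3,\qquad \ln u_0=-1-3\ln(1+\tau)\ge-1-3\tau.\]
Hence $E(u_0)\ge(36-\tfrac{35}3-24)\,u_0=\tfrac13u_0$ on all of $\TT^6$.

To make the solution positive, we use a weight familiar from Carleman estimates \cite{fursikov-imanuvilov}.
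Take a Morse function $p<0$ on $\TT^6$.
After composing it with a diffeomorphism, we may assume that all its critical points lie in the open set $U\subset C$ where $|t|<1$.
For $u_1=e^{\lambda p}$ we have
\[E(u_1)=e^{\lambda p}\,\bigl(4\lambda^2|\nabla p|^2+4\lambda\Delta p+12\lambda p+36-Q_z\bigr).\]
For large $\lambda$ this is positive outside $U$.
Moreover, $u_1$ and $E(u_1)$ tend to zero uniformly as $\lambda\to\infty$, while $E(u_0)\ge\tfrac1{24e}$ on $U$.
So $u=u_0+u_1$ is a solution for large $\lambda$.
\end{proof}

\begin{proof}[Proof of \ref{thm:example}]
Let $n=m+6$, and let $G\colon\TT^m\to\RR^{2m}$ be the product of $m$ circles of radius $1/\sqrt m$.
In unit-speed coordinates on the circles, $\partial_i\partial_jG=\delta_{ij}(\nu_i-G)$, where the vectors $\nu_i$ are orthogonal to $G$ and to the tangent space, $|\nu_i|^2=m-1$, and $\sum\nu_i=0$.

Take $z$ and $s$ from \ref{lem:base}, set $\rho=1-s/m$, and define
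\[X=\bigl(\rho\,G,\ z/\sqrt m\bigr)\colon\ \TT^6\times\TT^m\to\RR^{2m}\times\RR^{13}.\]
For large $m$ this is an immersion, and $|X|^2=1-(2s-|z|^2)/m+s^2/m^2<1$.

Consider the profile $P=(\rho,z/\sqrt m)\colon\TT^6\looparrowright\RR\times\RR^{13}$; the subscript $P$ will refer to this immersion.
Let $e$ be the component of the first coordinate vector normal to $P$, so that $|e|^2=1-|\nabla\rho|_P^2$ and $\langle H_P,e\rangle=\Delta_P\rho$.
At a given point, identify the first coordinate vector with $G$.
Then the second fundamental form of $X$ equals $\II_P$ on the first factor, has no mixed terms, and has entries $\delta_{ij}(\nu_i-e)/\rho$ in the orthonormal frame $\partial_i/\rho$ of the second factor.
Therefore
\[H_X=H_P-\tfrac m\rho\,e,\qquad |\II_X|^2=|\II_P|^2+\tfrac m{\rho^2}\,(m-1+|e|^2),\]
and
\[Q_X=Q_P-\frac{2m}\rho\,\Delta_P\rho+\frac{3m^2-m(m+2)|\nabla\rho|_P^2}{\rho^2}.\]

As $m\to\infty$, the maps $\sqrt m\,P-(\sqrt m,0)=(-s/\sqrt m,z)$ converge smoothly to $(0,z)$.
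It follows that, uniformly on $\TT^6$,
\[Q_P/m\to Q_z,\qquad \Delta_P\rho\to-\Delta s,\qquad m|\nabla\rho|_P^2\to|\nabla s|^2.\]
Since $\rho^{-2}=1+2s/m+O(m^{-2})$, we obtain
\[Q_X=3m^2+m\,\bigl(Q_z+6s+2\Delta s-|\nabla s|^2+o(1)\bigr).\]
By \ref{lem:base}, for large $m$ this is less than $3m^2+36m<3n^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{chodosh-li}
O. Chodosh and C. Li.
\emph{Immersions with small normal curvature}.
arXiv:2602.15728 (2026).

\bibitem{chow-wan}
T.-K. A. Chow and J. Wan.
\emph{Small normal curvature and three-manifold topology}.
arXiv:2608.18002 (2026).

\bibitem{fursikov-imanuvilov}
A. V. Fursikov and O. Yu. Imanuvilov.
\emph{Controllability of evolution equations}.
Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{glaeser}
G. Glaeser.
\emph{Racine carr\'ee d'une fonction diff\'erentiable}.
Ann. Inst. Fourier 13.2 (1963), 203--210.

\bibitem{gromov-designs}
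M. Gromov.
\emph{Curvature, Kolmogorov diameter, Hilbert rational designs and overtwisted immersions}.
arXiv:2210.13256 (2022).

\bibitem{gromov-isometric}
M. Gromov.
\emph{Isometric immersions with controlled curvatures}.
J. Assoc. Math. Res. 1.1 (2023), 1--15.

\bibitem{gromov-lectures}
M. Gromov.
\emph{Lectures on immersions with controlled curvatures}.
arXiv:2511.01796 (2025).

\bibitem{gromov-lawson}
M. Gromov and H. B. Lawson, Jr.
\emph{Spin and scalar curvature in the presence of a fundamental group. I}.
Ann. of Math. (2) 111.2 (1980), 209--230.

\bibitem{lee}
J. M. Lee.
\emph{Introduction to Riemannian manifolds}.
2nd ed., Springer, 2018.

\bibitem{petrunin}
A. Petrunin.
\emph{Gromov's tori are optimal}.
Geom. Funct. Anal. 34.1 (2024), 202--208; arXiv:2304.00886.

\bibitem{raffaelli}
M. Raffaelli.
\emph{Normal curvature of immersed tori of dimension at most $18$}.
arXiv:2608.13726 (2026).

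\end{thebibliography}

\end{document}
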